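\documentclass[12pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\gGL}{\operatorname{\mathbf{GL}}}
\newcommand{\gSL}{\operatorname{\mathbf{SL}}}
\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\gO}{\operatorname{\mathbf{O}}}
\newcommand{\gSO}{\operatorname{\mathbf{SO}}}
\newcommand{\gSp}{\operatorname{\mathbf{Sp}}}
\newcommand{\gSpin}{\operatorname{\mathbf{Spin}}}
\newcommand{\gPGO}{\operatorname{\mathbf{PGO}}}
\newcommand{\gPGSp}{\operatorname{\mathbf{PGSp}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Bil}{\operatorname{Bil}}
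\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Xs}{X^{\mathrm{sym}}}
\newcommand{\Xb}{X^{\mathrm{bil}}}
\newcommand{\Xe}{X^{\mathrm{end}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}

\title[Classifying spaces for adjoint groups of type $D$]
{Stable rationality of classifying spaces for adjoint groups of type $D_{8k+4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(A,\sigma)$ be a central simple algebra of degree $8m$, $m$ odd, with an orthogonal involution, over a field of characteristic not $2$. We prove that the classifying space of the adjoint group $\gPGO^{+}(A,\sigma)$ is stably rational. In inner type $D_{4}$ we prove more: the field of invariants of two or more copies of the Lie algebra is purely transcendental. As a consequence, Noether's problem has a positive answer for every simple complex algebraic group of rank at most $5$.
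\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group over a field $F$ and let $V$ be a generically free representation of $G$. Up to stable birational equivalence, the rational quotient $V/G$ depends only on $G$. It is called the classifying space of $G$ and is written $BG$. Noether's problem for $G$ is to decide whether $BG$ is stably rational.

Over the complex numbers the answer is known to be positive for $\gSL_{n}$, $\gSp_{2n}$ and $\gSO_{n}$ (see \cite[\S4]{CTS}), for the groups of types $G_{2}$ and $F_{4}$ \cite{Bog86}, and for $\gSpin_{n}$ with $n\leq 14$ \cite{RS}. Adjoint groups are harder, since their torsors involve division algebras. For $\gPGL_{n}$, stable rationality is known when $n$ divides $420$ (see \cite{BLB} and \cite[\S4]{CTS}). The torsors of $\gPGSp_{n}$ and of the disconnected group $\gPGO_{n}$ are the algebras of degree $n$ with a symplectic and an orthogonal involution, respectively. Saltman \cite{Sal} proved that their classifying spaces are stably rational if $8\nmid n$. Saltman and Tignol \cite{ST} proved that they are retract rational if $n=8m$ with $m$ odd.

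The adjoint group of type $D_{n/2}$ is the identity component $\gPGO^{+}_{n}$ of $\gPGO_{n}$. Its classifying space is the double cover of $B\!\gPGO_{n}$ on which the discriminant of the involution becomes a square, and rationality properties do not pass to double covers. To our knowledge, neither stable nor retract rationality was known for $B\!\gPGO^{+}_{8}$, the space of algebras that occur in triality \cite[\S42]{KMRT}. It was known that its unramified cohomology is trivial in degree $2$ by Bogomolov \cite{Bog87} and in degree $3$ by Merkurjev \cite{Mer}.

We solve Noether's problem for this group, and for the adjoint groups of types ${}^{1}\!D_{r}$ and ${}^{2}\!D_{r}$ for all $r\equiv 4 \bmod 8$.

\begin{theorem}\label{main}
Let $F$ be a field of characteristic not $2$ and let $(A,\sigma)$ be a central simple $F$-algebra of degree $8m$, $m$ odd, with an orthogonal involution. Then $B\!\gPGO^{+}(A,\sigma)$ is stably rational over $F$.
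\end{theorem}

In particular, the unramified cohomology of this classifying space is trivial in every degree. In type $D_{4}$ no auxiliary variables are needed.

\begin{theorem}\label{mainD4}
Let $G$ be an adjoint group of inner type $D_{4}$ over a field $F$ of characteristic not $2$, with Lie algebra $\fg$. Then the field $F(\fg^{\oplus r})^{G}$ is purely transcendental over $F$ for every $r\geq 2$.
\end{theorem}

For instance, the $\gSO_{8}$-invariants of two skew-symmetric $8\times 8$ matrices form a rational function field in $28$ variables. Combining our arguments with the results recalled above, we also obtain the following.

\begin{corollary}\label{rankfive}
Let $G$ be a connected almost simple group of rank at most $5$ over $\mathbb{C}$, of any isogeny type. Then $BG$ is stably rational.
\end{corollary}

Our method does not apply to degrees divisible by $16$ or to the trialitarian types ${}^{3}\!D_{4}$ and ${}^{6}\!D_{4}$.

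The proofs rest on a statement in linear algebra (Proposition \ref{key}). Cut a general skew-symmetric $8\times 8$ matrix of rank $4$ into blocks of size $2\times 2$. Then the six lines spanned by the blocks above the diagonal determine the matrix up to a $4$-dimensional torus of rescalings, and every general choice of six lines occurs. This allows us to replace an algebra of degree $8$ by one of index $4$ without changing the stable birational type. We first reduce the structure group to a subgroup $M$ of maximal rank, of type $(A_{1})^{4}$, in $\gGL_{8}/\gmu_{2}$. The torus of rescalings is normal in $M$, and the condition on the discriminant is insensitive to it. After dividing by this torus, a linear representation of $M$ can be exchanged for the variety of matrices of rank $4$.

In terms of algebras, we lower the index by adding a Brauer class that is split by a quartic \'etale subalgebra. The closest precedents are the theorems on algebras $A$ of degree $8$ and exponent $2$ due to Rowen \cite{Row} (a triquadratic extension splits $A$) and Tignol \cite{Tig} ($M_{2}(A)$ is a product of four quaternion algebras). Our construction is birational and allows an arbitrary quartic subalgebra. The second point is what lets us keep track of a given orthogonal involution. The remaining tools are the standard no-name lemma and slice method (see \cite[\S3]{CTS}).

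Section \ref{prelim} collects the rules for quotients that we use. Section \ref{rankfour} treats skew-symmetric matrices of rank $4$. In Section \ref{determinants} we study the varieties on which a determinant is a square and carry out the passage from degree $8$ to degree $4$. The three results above are proved in Section \ref{final}.

\section{Preliminaries on quotients}\label{prelim}

Throughout, $F$ is a field of characteristic not $2$. Algebraic groups are smooth and affine, and varieties are quasi-projective and geometrically integral. We write $X\sim X'$ if $X$ and $X'$ are stably birational over $F$. For $G$-varieties, $X\approx X'$ means that they are $G$-equivariantly birational.

\subsection{The no-name lemma}
A $G$-variety $X$ is \emph{generically free} if a dense $G$-stable open subset of $X$ is the total space of a $G$-torsor. We write $X/G$ for the base of this torsor, so that $F(X/G)=F(X)^{G}$. A $G$-vector bundle $\mathcal{E}$ on such an $X$ descends along the torsor. Hence $F(\mathcal{E})^{G}$ and $F(\PP(\mathcal{E}))^{G}$ are purely transcendental over $F(X)^{G}$. This is the no-name lemma.

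By a \emph{permutation torsor} we mean a $G$-equivariant $\gm^{r}$-torsor $X'\to X$, where $G$ acts on $\gm^{r}$ by permuting the factors. Such an $X'$ is a dense open subset of the $G$-vector bundle $X'\times^{\gm^{r}}\A^{r}$, so the no-name lemma applies to it.

For an arbitrary $G$-variety $X$ we put
\[[X/G]=(X\times V)/G,\]
where $V$ is a generically free representation of $G$. By the no-name lemma, the stable birational type of $[X/G]$ is independent of $V$, and $[X/G]\sim X/G$ if $X$ is generically free. It depends only on the equivariant birational type of $X$. If $X$ is a point, then $[X/G]=BG$.

\begin{lemma}\label{rules}
Let $X$ be a $G$-variety.
\begin{enumerate}
\item If $X'\to X$ is a $G$-vector bundle, the projectivization of one, or a permutation torsor, then $[X'/G]\sim [X/G]$.
\item If $X\approx G\times^{H}X_{0}$ for a subgroup $H$ and an $H$-variety $X_{0}$, then $[X/G]\sim [X_{0}/H]$. More generally, $[X\times X'/G]\sim [X_{0}\times X'/H]$ for every $G$-variety $X'$.
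\item Let $N$ be a normal subgroup of $G$ and let $X\to X'$ be a $G$-equivariant morphism which is an $N$-torsor. Then $[X/G]\sim [X'/(G/N)]$.
\item If $G$ is connected and $G'$ is the inner twist of $G$ by a $G$-torsor over $F$, then $BG'\sim BG$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the no-name lemma for $X\times V$. For (2), the varieties $(X\times X'\times V)/G$ and $(X_{0}\times X'\times V)/H$ are birational. For (3), let $V'$ be a generically free representation of $G/N$. Then $X\times V'$ is a generically free $G$-variety with quotient $(X'\times V')/(G/N)$, and we apply (1). For (4), the given torsor $E$ is a $(G'\times G)$-variety and a torsor under each factor. By (3), $BG'\sim [E/(G'\times G)]\sim BG$.
\end{proof}

\subsection{The groups $\gGL_{n}/\gmu_{2}$}
For an even integer $n$ put $\Gamma_{n}=\gGL_{n}/\gmu_{2}$. For a field extension $K/F$, the connecting map identifies $H^{1}(K,\Gamma_{n})$ with the set of classes in $H^{2}(K,\gmu_{2})$ whose index divides $n$ (see \cite{BM}). We embed $\Gamma_{d}$ in $\Gamma_{dm}$ by $g\mapsto \diag(g,\ldots,g)$.

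\begin{lemma}\label{index}
Let $d$ be even and let $G$ be one of the following groups:
\begin{enumerate}
\item[(a)] $\Gamma_{dm}$, where $m$ is odd;
\item[(b)] the subgroup of $\Gamma_{2d}$ of block upper triangular matrices with blocks of size $d$.
\end{enumerate}
Then $[X/G]\sim [X/\Gamma_{d}]$ for every $G$-variety $X$.
\end{lemma}
\begin{proof}
The generic fiber of $(X\times V)/\Gamma_{d}\dashrightarrow (X\times V)/G$ is $E/\Gamma_{d}$, where $E$ is a $G$-torsor over the function field $K$ of the target. We show that $E/\Gamma_{d}$ is rational over $K$.

Write $G=\tilde{G}/\gmu_{2}$ with $\tilde{G}$ a group of matrices. An inner twist of $\tilde{G}$ is the unit group of a central simple algebra in case (a), and an extension of a product of two such groups by a vector group in case (b). So it has trivial $H^{1}$, and the connecting map $H^{1}(K,G)\to H^{2}(K,\gmu_{2})$ is injective.

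The class of $E$ in $H^{2}(K,\gmu_{2})$ has index dividing $d$. In case (a) this is because the index is a power of $2$ that divides $dm$. In case (b) it follows by projecting to a diagonal block. Therefore $E$ is induced from a $\Gamma_{d}$-torsor. Let $A_{0}$ be the corresponding algebra of degree $d$.

The left action of $\Gamma_{d}$ on $G/\Gamma_{d}=\tilde{G}/\gGL_{d}$ is induced by conjugation. Hence $E/\Gamma_{d}$ is the quotient by $\gGL_{1}(A_{0})$ of the group $\gGL_{m}(A_{0})$ in case (a), and of the upper triangular subgroup of $\gGL_{2}(A_{0})$ in case (b). A general coset contains exactly one matrix whose upper left entry is $1$. Thus $E/\Gamma_{d}$ is birational to an affine space.
\end{proof}

We write $\Bil_{n}$ for the space of $n\times n$ matrices with the $\Gamma_{n}$-action $b\mapsto gbg^{t}$, and $\Sym_{n}$ and $\Alt_{n}$ for the subspaces of symmetric and skew-symmetric matrices. We write $\End_{n}$ for the space of $n\times n$ matrices with the action by conjugation.

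\section{Skew-symmetric matrices of rank $4$}\label{rankfour}

Decompose $F^{8}=W_{1}\oplus W_{2}\oplus W_{3}\oplus W_{4}$ into consecutive coordinate planes. Let
\[M=\big((\gGL_{2})^{4}\rtimes \fS_{4}\big)/\gmu_{2}\subset \Gamma_{8}\]
be the stabilizer of this unordered decomposition. Let $D=\gm^{4}/\gmu_{2}$ be the normal subgroup of $M$ that acts by a scalar on each $W_{i}$.

We view $y\in\Alt_{8}$ as a matrix $(y_{ij})_{1\leq i,j\leq 4}$ of $2\times 2$ blocks. As a representation of $M$,
\[\Alt_{8}=\ft\oplus\fm,\]
where $\ft$ consists of the block diagonal matrices and $\fm=\bigoplus_{i<j}W_{i}\otimes W_{j}$ of the matrices with zero diagonal blocks. The torus $\Lambda=\gm^{6}$, with coordinates $\lambda_{ij}=\lambda_{ji}$, acts on $\fm$ by scaling the six summands. The group $M$ normalizes $\Lambda$ and acts on it through $\fS_{4}$. The open subset $\fm^{\circ}\subset\fm$ on which all six components are nonzero is a $\Lambda$-torsor over
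\[P=\prod_{i<j}\PP(W_{i}\otimes W_{j})\simeq(\PP^{3})^{6}.\]

The group $D$ acts on $\fm$ through the homomorphism $D\to\Lambda$, $(t_{i})\mapsto (t_{i}t_{j})$. The characters $t_{i}t_{j}$ generate the character group of $D$. So this homomorphism identifies $D$ with the $4$-dimensional subtorus given by
\begin{equation}\label{subtorus}
\lambda_{12}\lambda_{34}=\lambda_{13}\lambda_{24}=\lambda_{14}\lambda_{23}.
\end{equation}
Put $S=\Lambda/D$. The three products in (\ref{subtorus}) embed $S$ as a dense open subset of $\PP^{2}$, and $\fS_{4}$ acts on it by permuting the homogeneous coordinates.

Let $Y\subset\Alt_{8}$ be the variety of matrices of rank exactly $4$, and let $\Gr$ be the Grassmannian of $4$-planes in $F^{8}$. Sending $y$ to its image identifies $Y$ with a dense open subset of the second exterior power of the tautological bundle on $\Gr$. In particular $Y$ is smooth and geometrically irreducible, of dimension $16+6=22$.

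Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $y\in \Alt_{8}$ put $h_{ij}=y_{ij}J^{-1}$. Then $h_{ii}$ is a scalar, which we denote by $e_{i}$, and $h_{ji}=\overline{h_{ij}}$, where $\bar{x}=Jx^{t}J^{-1}$ is the adjugate of $x$. An element $(g_{i})\in(\gGL_{2})^{4}$ acts by $h_{ij}\mapsto g_{i}h_{ij}\bar{g}_{j}$.

\begin{lemma}\label{relation}
Let $\{i,j,k,l\}=\{1,2,3,4\}$ and put $\nu_{jk}=e_{j}e_{k}-\det h_{jk}$. The identity
\begin{equation}\label{fiveterm}
\nu_{jk}\,h_{il}-e_{k}\,h_{ij}h_{jl}-e_{j}\,h_{ik}h_{kl}+h_{ij}h_{jk}h_{kl}+h_{ik}h_{kj}h_{jl}=0
\end{equation}
holds on $Y$. On a dense open subset of $Y$, the five matrices
\begin{equation}\label{fivematrices}
h_{il},\quad h_{ij}h_{jl},\quad h_{ik}h_{kl},\quad h_{ij}h_{jk}h_{kl},\quad h_{ik}h_{kj}h_{jl}
\end{equation}
span the space of $2\times 2$ matrices.
\end{lemma}
\begin{proof}
We have $h_{jk}h_{kj}=h_{kj}h_{jk}=\det h_{jk}$. So if $\nu_{jk}\neq 0$, then
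\[\begin{pmatrix}e_{j}&h_{jk}\\ h_{kj}&e_{k}\end{pmatrix}^{-1}=\frac{1}{\nu_{jk}}\begin{pmatrix}e_{k}&-h_{jk}\\ -h_{kj}&e_{j}\end{pmatrix}.\]
In this case $y$ has rank $4$ if and only if the Schur complement of this $4\times 4$ submatrix of $(h_{ab})$ vanishes. The vanishing of the $(i,l)$-block of the Schur complement is (\ref{fiveterm}). Since the locus $\nu_{jk}\neq 0$ is dense in $Y$, the identity holds on $Y$.

The Schur complement of a principal submatrix of a skew-symmetric matrix is skew-symmetric. Hence any choice of the block rows and columns $j$ and $k$ with $\nu_{jk}\neq 0$ extends to a point of $Y$. Choose
\[e_{j}=e_{k}=0,\qquad h_{ij}=h_{jk}=h_{jl}=1,\qquad h_{ik}=E_{12},\qquad h_{kl}=E_{21},\]
where the $E_{ab}$ are the matrix units. Then $\nu_{jk}=-1$, and the last four matrices in (\ref{fivematrices}) are $1$, $E_{11}$, $E_{21}$, $E_{12}$. They form a basis. As $Y$ is irreducible, the second assertion follows.
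\end{proof}

Let $Y^{\circ}\subset Y$ be the open subset on which all off-diagonal blocks are nonzero and the matrices (\ref{fivematrices}) span for every ordering $(i,j,k,l)$. It is dense by Lemma \ref{relation}. It is also $M$-stable. Indeed, $\fS_{4}$ permutes the orderings, and $(g_{a})\in(\gGL_{2})^{4}$ sends each matrix $x$ in (\ref{fivematrices}) to a nonzero scalar multiple of $g_{i}x\bar{g}_{l}$. Forgetting the diagonal blocks gives $M$-equivariant morphisms $Y^{\circ}\to\fm^{\circ}\to P$.

\begin{proposition}\label{key}
The image $P^{\circ}$ of $Y^{\circ}$ is a dense open subset of $P$, and $Y^{\circ}\to P^{\circ}$ is a $D$-torsor. Moreover, there is an $M$-equivariant morphism $\fm^{\circ}|_{P^{\circ}}\to P^{\circ}\times S$ which is a $D$-torsor.
\end{proposition}
\begin{proof}
The morphism $Y^{\circ}\to\fm^{\circ}$ is quasi-affine and $D$-equivariant, so it descends along the $D$-torsor $\fm^{\circ}\to\fm^{\circ}/D$. Thus there is a $D$-torsor $Y^{\circ}\to Y^{\circ}/D$, and $Y^{\circ}/D$ is a smooth variety of dimension $18=\dim P$. We claim that the induced morphism $\phi:Y^{\circ}/D\to P$ is injective on $R$-points for $R=\bar{F}$ and for $R=\bar{F}[\varepsilon]/(\varepsilon^{2})$.

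Every $R$-point of $Y^{\circ}/D$ lifts to $Y^{\circ}$. Let $y,y'\in Y^{\circ}(R)$ have the same image in $P(R)$. Then $h'_{ij}=\lambda_{ij}h_{ij}$ for all $i\neq j$ and some $\lambda\in\Lambda(R)$.

Fix an ordering $(i,j,k,l)$. The map $R^{5}\to M_{2}(R)$ defined by the matrices (\ref{fivematrices}) of $y$ is surjective, so its kernel is free of rank $1$. By (\ref{fiveterm}), the kernel contains the unimodular vector
\[(\nu_{jk},\,-e_{k},\,-e_{j},\,1,\,1),\]
which therefore generates it. By (\ref{fiveterm}) for $y'$, the kernel also contains
\[(\nu'_{jk}\lambda_{il},\ -e'_{k}\lambda_{ij}\lambda_{jl},\ -e'_{j}\lambda_{ik}\lambda_{kl},\ \lambda_{ij}\lambda_{jk}\lambda_{kl},\ \lambda_{ik}\lambda_{jk}\lambda_{jl}).\]
Comparing the last two coordinates, we get $\lambda_{ij}\lambda_{kl}=\lambda_{ik}\lambda_{jl}$. This holds for every ordering, so $\lambda\in D(R)$ by (\ref{subtorus}).

After acting on $y'$ by $\lambda^{-1}\in D(R)$, we may assume that $\lambda=1$. The two vectors above are then equal. Hence $e'_{j}=e_{j}$ for every $j$, and $y'=y$. This proves the claim.

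So $\phi$ is a morphism of smooth varieties of the same dimension which is injective on geometric points and on tangent spaces. It is therefore an open immersion, which is the first assertion.

Finally, $\fm^{\circ}/D\to P$ is an $S$-torsor, and $P^{\circ}=Y^{\circ}/D\to\fm^{\circ}/D$ is an $M$-equivariant section of it over $P^{\circ}$. This gives an $M$-equivariant isomorphism $(\fm^{\circ}/D)|_{P^{\circ}}\simeq P^{\circ}\times S$.
\end{proof}

\begin{corollary}\label{exchange}
Let $Z$ be an $M$-variety on which $D$ acts trivially. Then
\[[Z/M]\sim[Z\times\Gr/M].\]
\end{corollary}
\begin{proof}
Put $\bar{M}=M/D$. By Proposition \ref{key} and parts (1) and (3) of Lemma \ref{rules},
\begin{align*}
[Z/M]&\sim[Z\times\fm/M]\sim[Z\times P\times S/\bar{M}]\sim[Z\times P/\bar{M}]\\
&\sim[Z\times Y/M]\sim[Z\times\Gr/M].\qedhere
\end{align*}
\end{proof}

\section{Square roots of determinants}\label{determinants}

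Fix $c\in F^{\times}$. For even $n$ we consider the $\Gamma_{n}$-varieties
\begin{align*}
\Xs_{n}&=\{(s,\delta)\in\Sym_{n}\times\,\gm\mid \det s=c\delta^{2}\},\\
\Xb_{n}&=\{(b,\delta)\in\Bil_{n}\times\,\gm\mid \det b=c\delta^{2}\},\\
\Xe_{n}&=\{(x,\epsilon)\in\End_{n}\times\,\gm\mid \det x=c\epsilon^{2}\}.
\end{align*}
Here $g\in\Gamma_{n}$ multiplies $\delta$ by $\det g$ and fixes $\epsilon$. We shall prove that all three have stably rational quotients for $n=8$. We begin by comparing them with each other.

\begin{lemma}\label{compare}
Let $d$ and $n$ be even.
\begin{enumerate}
\item For every subgroup $H\subset\Gamma_{n}$ we have $[\Xb_{n}/H]\sim[\Xe_{n}/H]$.
\item If $m\geq 2$, then $[\Xs_{dm}/\Gamma_{d}]\sim[\Xe_{dm}/\Gamma_{d}]\sim[\Xe_{d}/\Gamma_{d}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $(b,\delta,a)\mapsto(ba^{-1},\delta/\Pf(a),a)$, where $\Pf$ is the Pfaffian, shows that $\Xb_{n}\times\Alt_{n}\approx\Xe_{n}\times\Alt_{n}$.

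(2) We use blocks of size $d$. A general matrix $x$ has a unique factorization $x=\ell\diag(x_{1},\ldots,x_{m})u$, with $\ell$ and $u$ block lower and upper unitriangular. The group $\Gamma_{d}$ acts on all blocks of the three factors by conjugation. Replacing the coordinate $x_{1}$ by $x_{1}\cdots x_{m}$, we obtain $\Xe_{dm}\approx\Xe_{d}\times(\End_{d})^{m^{2}-1}$. This gives the second equivalence.

Similarly, a general symmetric matrix factors uniquely as $s=\ell\diag(s_{1},\ldots,s_{m})\ell^{t}$ with $s_{j}\in\Sym_{d}$. So $\Xs_{dm}\approx X'\times(\End_{d})^{m(m-1)/2}$, where
\[X'=\{(s_{1},\ldots,s_{m},\delta)\mid \det s_{1}\cdots\det s_{m}=c\delta^{2}\neq 0\}.\]
Put $x=s_{1}s_{2}^{-1}\in\End_{d}$ and $\delta'=\delta/\det s_{2}$. Giving the pair $(s_{1},s_{2})$ is the same as giving an invertible $x$ and an invertible symmetric solution $s_{2}$ of the linear equation $xs_{2}=s_{2}x^{t}$. If $x$ is diagonal with distinct entries, the solutions are the diagonal matrices. Hence the solutions form a $\Gamma_{d}$-vector bundle of rank $d$ over the set of all $x$ with distinct eigenvalues. It follows that $X'$ is equivariantly birational to a $\Gamma_{d}$-vector bundle over a dense open subset of
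\[X''=\{(x,s_{3},\ldots,s_{m},\delta')\mid \det x\,\det s_{3}\cdots\det s_{m}=c\delta'^{2}\neq 0\}.\]
Here $g$ multiplies $\delta'$ by $(\det g)^{m-2}$. For $a\in\Alt_{d}$, the substitution
\[x'=x(s_{3}a^{-1})\cdots(s_{m}a^{-1}),\qquad \epsilon=\delta'/\Pf(a)^{m-2}\]
shows that $X''\times\Alt_{d}\approx\Xe_{d}\times(\Sym_{d})^{m-2}\times\Alt_{d}$. By Lemma \ref{rules}(1), $[\Xs_{dm}/\Gamma_{d}]\sim[\Xe_{d}/\Gamma_{d}]$.
\end{proof}

\begin{lemma}\label{small}
The variety $[\Xe_{d}/\Gamma_{d}]$ is stably rational for $d=2$ and $d=4$.
\end{lemma}
\begin{proof}
Let $N_{d}=(\gm^{d}/\gmu_{2})\rtimes\fS_{d}\subset\Gamma_{d}$ be the group of monomial matrices, and let
\begin{equation}\label{Zd}
Z_{d}=\{(z_{1},\ldots,z_{d},\epsilon)\in\gm^{d+1}\mid z_{1}\cdots z_{d}=c\epsilon^{2}\}.
\end{equation}
Diagonalizing $x$ gives $\Xe_{d}\approx\Gamma_{d}\times^{N_{d}}Z_{d}$, where $N_{d}$ acts on $Z_{d}$ through $\fS_{d}$. So $[\Xe_{d}/\Gamma_{d}]\sim[Z_{d}/N_{d}]$. The quotient $Z_{d}/\fS_{d}$ is rational, because its function field is generated by $\epsilon$ and the first $d-1$ elementary symmetric functions of the $z_{i}$.

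Let $d=4$. Then $N_{4}=D\rtimes\fS_{4}$ acts linearly on $\A^{6}\supset\Lambda$, with $D$ acting by multiplication and $\fS_{4}$ by permuting the coordinates. Since $\Lambda\to S$ is a $D$-torsor, Lemma \ref{rules} gives
\[[Z_{4}/N_{4}]\sim[Z_{4}\times\Lambda/N_{4}]\sim[Z_{4}\times S/\fS_{4}]\sim Z_{4}/\fS_{4}.\]

Let $d=2$. Consider the open subset of $\Sym_{2}$ on which all entries are nonzero. The function $s_{11}s_{22}/s_{12}^{2}$ is $N_{2}$-invariant and makes this subset a torsor over $\gm$ under $\gm^{2}/\gmu_{2}$. Hence $[Z_{2}/N_{2}]\sim[Z_{2}\times\gm/\fS_{2}]\sim Z_{2}/\fS_{2}$.
\end{proof}

Next we reduce the structure group from $\Gamma_{8}$ to $M$. Let $(\Bil_{2})^{4}\subset\Bil_{8}$ be the subspace of block diagonal matrices.

\begin{lemma}\label{slice}
The natural morphism $\Gamma_{8}\times^{M}(\Bil_{2})^{4}\to\Bil_{8}$ is an isomorphism over a dense $\Gamma_{8}$-stable open subset.
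\end{lemma}
\begin{proof}
For invertible $b$ put $\alpha=b(b^{t})^{-1}$. The group $\Gamma_{8}$ acts on $\alpha$ by conjugation, and $\alpha b\alpha^{t}=b$. Let $U\subset\Bil_{8}$ be the open subset on which $b$ is invertible and $\alpha$ has eight distinct eigenvalues, all different from $\pm 1$. It contains block diagonal matrices over $\bar{F}$, since the block $\left(\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right)$ gives $\alpha=\diag(z,z^{-1})$.

Let $b\in U(\bar{F})$ and let $L_{z}$ denote the eigenline of $\alpha$ with eigenvalue $z$. Viewed as a tensor, $b$ is fixed by $\alpha\otimes\alpha$, so it lies in $\bigoplus_{z}L_{z}\otimes L_{z^{-1}}$. As $b$ is invertible, the eigenvalues come in pairs $\{z,z^{-1}\}$. Thus $b$ is block diagonal with respect to the four planes $L_{z}\oplus L_{z^{-1}}$.

Conversely, if $b$ is block diagonal for some decomposition into four planes, then $\alpha$ preserves each plane and has determinant $1$ on it. So the decomposition is the one just found. The same argument works over the finite \'etale cover of $U$ on which the eigenvalues are ordered. By descent, the unordered decomposition defines a morphism $U\to\Gamma_{8}/M$, and hence an inverse over $U$ of the morphism in the statement.
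\end{proof}

\begin{proposition}\label{eighttofour}
Let $X$ be $\Xs_{8}$, $\Xb_{8}$, or a point. Then $[X/\Gamma_{8}]\sim[X/\Gamma_{4}]$.
\end{proposition}
\begin{proof}
The stabilizer of a point of $\Gr$ is the group of Lemma \ref{index}(b) with $d=4$. So $[X\times\Gr/\Gamma_{8}]\sim[X/\Gamma_{4}]$, and it suffices to prove that
\begin{equation}\label{goal}
[X/\Gamma_{8}]\sim[X\times\Gr/\Gamma_{8}].
\end{equation}
In doing so we may replace $X$ by its product with a representation. If $X$ is a point, we replace it by $\Bil_{8}$. By Lemma \ref{slice}, (\ref{goal}) then becomes $BM\sim[\Gr/M]$, which is a case of Corollary \ref{exchange}.

If $X=\Xs_{8}$, we replace it by $\Xs_{8}\times\Alt_{8}$ and use the isomorphism $\Bil_{8}\simeq\Sym_{8}\oplus\Alt_{8}$, $b\mapsto(b+b^{t},b-b^{t})$. So in both remaining cases we may assume that
\[X=\{(b,\delta)\in\Bil_{8}\times\,\gm\mid f(b)=c\delta^{2}\},\]
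where $f(b)=\det(b+b^{t})$ or $f(b)=\det b$. By Lemma \ref{slice} we have $X\approx\Gamma_{8}\times^{M}X_{0}$, where
\[X_{0}=\{(b_{1},\ldots,b_{4},\delta)\in(\Bil_{2})^{4}\times\gm\mid f(b_{1})f(b_{2})f(b_{3})f(b_{4})=c\delta^{2}\}.\]
On $\Bil_{2}$ the function $f$ is a quadratic form of rank $3$ or $4$. So the product is not a square over $\bar{F}$, and $X_{0}$ is geometrically integral.

The torus $\Theta=\gm^{4}$ acts on $X_{0}$ by
\[(\theta_{i})\cdot(b_{1},\ldots,b_{4},\delta)=(\theta_{1}b_{1},\ldots,\theta_{4}b_{4},\ \theta_{1}\theta_{2}\theta_{3}\theta_{4}\,\delta).\]
The quotient $Z=X_{0}/\Theta$ is a double cover of an open subset of $\PP(\Bil_{2})^{4}$. It is an $M$-variety, and $X_{0}\to Z$ is a permutation torsor. An element $(t_{i})\in D$ multiplies $b_{i}$ by $t_{i}^{2}$ and $\delta$ by $\prod_{i}t_{i}^{2}$. So it acts on $X_{0}$ as the element $(t_{i}^{2})$ of $\Theta$, and $D$ acts trivially on $Z$. Lemma \ref{rules} and Corollary \ref{exchange} now give
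\[[X/\Gamma_{8}]\sim[X_{0}/M]\sim[Z/M]\sim[Z\times\Gr/M]\sim[X_{0}\times\Gr/M]\sim[X\times\Gr/\Gamma_{8}],\]
which is (\ref{goal}).
\end{proof}

\begin{corollary}\label{degreeeight}
The varieties $[\Xs_{8}/\Gamma_{8}]$, $[\Xb_{8}/\Gamma_{8}]$ and $[\Xe_{8}/\Gamma_{8}]$ are stably rational.
\end{corollary}
\begin{proof}
By Proposition \ref{eighttofour} and Lemma \ref{compare},
\[[\Xs_{8}/\Gamma_{8}]\sim[\Xs_{8}/\Gamma_{4}]\sim[\Xe_{4}/\Gamma_{4}]\]
and
\[[\Xe_{8}/\Gamma_{8}]\sim[\Xb_{8}/\Gamma_{8}]\sim[\Xb_{8}/\Gamma_{4}]\sim[\Xe_{8}/\Gamma_{4}]\sim[\Xe_{4}/\Gamma_{4}].\]
The last variety is stably rational by Lemma \ref{small}.
\end{proof}

\section{Classifying spaces for adjoint groups of type $D$}\label{final}

We now prove the results stated in the introduction.

\begin{lemma}\label{model}
Let $(A,\sigma)$ be a central simple $F$-algebra of even degree $n\geq 4$ with an orthogonal involution. For a suitable $c\in F^{\times}$ we have
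\[B\!\gPGO^{+}(A,\sigma)\sim[\Xs_{n}/\Gamma_{n}].\]
If $n=dm$ with $m\geq 3$ odd, then also $B\!\gPGO^{+}(A,\sigma)\sim[\Xe_{d}/\Gamma_{d}]$.
\end{lemma}
\begin{proof}
Choose a nondegenerate quadratic form $q$ of dimension $n$ with the same discriminant as $\sigma$. Then $\gPGO^{+}(A,\sigma)$ is the twist of $G=\gSO(q)/\gmu_{2}$ by a $G$-torsor \cite[\S29.F]{KMRT}. By Lemma \ref{rules}(4), we may replace it by $G$.

Let $s_{0}$ be the inverse of the Gram matrix of $q$ and put $c=\det s_{0}$. The group $\Gamma_{n}$ acts transitively on $\Xs_{n}$: over $\bar{F}$ all invertible symmetric matrices are congruent, and a reflection changes the sign of $\delta$. The stabilizer of $(s_{0},1)$ is $G$. So $\Xs_{n}\simeq\Gamma_{n}/G$, and the first assertion follows from Lemma \ref{rules}(2). For the second, Lemmas \ref{index}(a) and \ref{compare}(2) give
\[[\Xs_{n}/\Gamma_{n}]\sim[\Xs_{n}/\Gamma_{d}]\sim[\Xe_{d}/\Gamma_{d}].\qedhere\]
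\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{model}, the space $B\!\gPGO^{+}(A,\sigma)$ is stably birational to $[\Xs_{8}/\Gamma_{8}]$ if $m=1$, and to $[\Xe_{8}/\Gamma_{8}]$ if $m\geq 3$. Both are stably rational by Corollary \ref{degreeeight}.
\end{proof}

For Theorem \ref{mainD4} we use Proposition \ref{key} inside the group itself and count the variables. We write $K(r)$ for a purely transcendental extension of a field $K$ of transcendence degree $r$.

\begin{proof}[Proof of Theorem \ref{mainD4}]
If $G'$ is the twist of $G$ by a $G$-torsor $E$ and $\fg'$ is its Lie algebra, then
\[F(\fg'^{\oplus r})^{G'}=F(E\times\fg^{\oplus r})^{G'\times G}=F(\fg^{\oplus r})^{G}.\]
So we may assume that $G=\gSO_{8}/\gmu_{2}\subset\Gamma_{8}$, where $\gSO_{8}$ preserves the sum of eight squares, and that $\fg=\Alt_{8}$.

\emph{Step 1: reduction to a matrix of rank $4$.}
The group $N=G\cap M$ is the normalizer of the maximal torus $T=(\gSO_{2})^{4}/\gmu_{2}$, whose Lie algebra is $\ft$. We have $\fg\approx G\times^{N}\ft$. Put
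\[\Delta=N\cap D=(\gmu_{2})^{4}/\gmu_{2},\qquad \bar{N}=N/\Delta.\]
Squaring identifies $D/\Delta$ with $\gm^{4}$, on which $\fS_{4}$ acts by permutations.

The group $\bar{N}$ acts generically freely on $\ft\times P$. Indeed, the Weyl group $N/T$ acts faithfully on $\ft$. Moreover, if $\pm\chi_{i}$ are the weights of the $i$-th factor $\gSO_{2}$ on $W_{i}$, then the characters $2\chi_{i}$ generate the character group of $T/\Delta$, and they occur as differences of weights on the spaces $W_{i}\otimes W_{j}$. So $T/\Delta$ acts generically freely on $P$.

Put $K=F(\ft\times P)^{\bar{N}}$. By Proposition \ref{key}, both $Y^{\circ}/\Delta\to P^{\circ}$ and $(\fm^{\circ}|_{P^{\circ}})/\Delta\to P^{\circ}\times S$ are permutation torsors. The no-name lemma gives
\begin{align*}
F(\fg\times Y)^{G}&=F(\ft\times Y)^{N}\simeq K(4),\\
F(\fg\oplus\fg)^{G}&=F(\ft\times\ft\times\fm)^{N}\simeq K(4+2+4).
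\end{align*}
Thus $F(\fg\oplus\fg)^{G}$ is isomorphic to a purely transcendental extension of $F(\fg\times Y)^{G}$. Since $\Delta$ acts freely on $\fm^{\circ}$, the action of $G$ on $\fg\oplus\fg$ is generically free. So $F(\fg^{\oplus r})^{G}$ is purely transcendental over $F(\fg\oplus\fg)^{G}$ for $r\geq 2$. It remains to show that $L=F(\fg\times Y)^{G}$ is purely transcendental over $F$.

\emph{Step 2: reduction to a finite group.}
The image of a general $y\in Y$ is a nondegenerate $4$-plane. Hence $Y\approx G\times^{H}\Alt_{4}$, where
\[H=\{(g_{1},g_{2})\in\gO_{4}\times\gO_{4}\mid\det g_{1}=\det g_{2}\}/\gmu_{2}.\]
Cut an element of $\fg$ into diagonal blocks $a_{1},a_{2}\in\Alt_{4}$ and an upper right block $u$. Then $L$ is the field of invariants of the action
\[(y,a_{1},a_{2},u)\mapsto(g_{1}yg_{1}^{t},\ g_{1}a_{1}g_{1}^{t},\ g_{2}a_{2}g_{2}^{t},\ g_{1}ug_{2}^{t}).\]
On the open subset where $u$ is invertible, replace $a_{2}$ by $ua_{2}u^{t}$, which transforms as $a_{1}$ does. The normal subgroup $1\times\gSO_{4}$ of $H$ now acts on $u$ only. It acts freely, with quotient map $u\mapsto(s,\epsilon)=(uu^{t},\det u)$ onto the variety of pairs with $s$ symmetric and $\det s=\epsilon^{2}\neq 0$.

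The quotient group $\gO_{4}/\gmu_{2}$ acts on $s$ by conjugation. It fixes $\epsilon$, because $\det g_{1}\det g_{2}=1$. Diagonalizing $s$ reduces this group to the subgroup $\Sigma=\Delta\rtimes\fS_{4}$ of signed permutation matrices modulo $\gmu_{2}$. Hence
\[L\simeq F\big(Z_{4}\times(\Alt_{4})^{3}\big)^{\Sigma},\]
where $Z_{4}$ is the variety (\ref{Zd}) with $c=1$.

\emph{Step 3: the finite quotient.}
Let $\Sigma\subset N_{4}$ act on $\A^{6}\supset\Lambda$ as in the proof of Lemma \ref{small}. The finite group $\Sigma$ acts faithfully on both $Z_{4}\times\Alt_{4}$ and $Z_{4}\times\A^{6}$. By the no-name lemma,
\[L\simeq F(Z_{4}\times\Alt_{4})^{\Sigma}(12)\simeq F(Z_{4}\times\Alt_{4}\times\,\A^{6})^{\Sigma}(6)\simeq F(Z_{4}\times\Lambda)^{\Sigma}(12).\]
Now $F(Z_{4}\times\Lambda)^{\Sigma}=F(Z_{4}\times(\Lambda/\Delta))^{\fS_{4}}$. The morphism $\Lambda/\Delta\to S$ is a permutation torsor under $D/\Delta$, and $S$ is open in $\PP^{2}$. So this field is purely transcendental over $F(Z_{4})^{\fS_{4}}$, which is purely transcendental over $F$.
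\end{proof}

\begin{proof}[Proof of Corollary \ref{rankfive}]
The results recalled in the introduction cover the groups $\gSL_{n}$, $\gSp_{2n}$ and $\gSO_{n}$, the groups $\gSpin_{n}$ with $n\leq 11$, the groups $\gPGL_{n}$ with $n\leq 6$, the groups $\gPGSp_{6}$ and $\gPGSp_{10}$, and the types $G_{2}$ and $F_{4}$. Moreover, $\gSL_{4}/\gmu_{2}\simeq\gSO_{6}$ and $\gPGSp_{4}\simeq\gSO_{5}$, and the half-spin groups of type $D_{4}$ are isomorphic to $\gSO_{8}$ by triality. The remaining groups are
\[\gPGO^{+}_{8},\quad\gPGO^{+}_{10},\quad\gPGSp_{8},\quad\gSL_{6}/\gmu_{2},\quad\gSL_{6}/\gmu_{3}.\]

The first is covered by Theorem \ref{main}, and the second by Lemmas \ref{model} and \ref{small} with $d=2$.

For the third, $\Gamma_{n}/\gPGSp_{n}$ is a dense open subset of $\Alt_{n}$, so $B\!\gPGSp_{n}\sim B\Gamma_{n}$. Proposition \ref{eighttofour} for a point gives $B\!\gPGSp_{8}\sim B\!\gPGSp_{4}$.

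Finally, let $p=2$ or $3$. The group $\gGL_{6}/\gmu_{p}$ acts on $\A^{1}$ through the determinant, with a dense orbit whose stabilizer is $\gSL_{6}/\gmu_{p}$. So $B(\gSL_{6}/\gmu_{p})\sim B(\gGL_{6}/\gmu_{p})$. A $p$-torsion Brauer class of index dividing $6$ has index dividing $p$. Hence the proof of Lemma \ref{index}(a), with $\gmu_{p}$ in place of $\gmu_{2}$, gives $B(\gGL_{6}/\gmu_{p})\sim B(\gGL_{p}/\gmu_{p})$. Since $\gGL_{p}/\gmu_{p}\simeq\gPGL_{p}\times\,\gm$, this variety is stably rational.
\end{proof}

\end{document}
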